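\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Definition}[Theorem]{\sc Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\KL}{\mathbf{D}}

\title{Cyclic Codes of Almost Linear Dimension\\ Whose Squares Have Linear Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cascudo constructed binary cyclic codes $C$ of length $n$ whose component-wise squares satisfy $d(C^{*2})\ge n/7$ and whose dimension is of order $n^{0.551\ldots}$. In this paper, for every finite field $\Fq$ and every $0<\delta<(1-1/q)^2$, explicit cyclic codes are given with $d(C^{*2})\ge\delta n$ and dimension $n\exp(-O(\sqrt{\log n}))$. The range of $\delta$ cannot be enlarged. The power of $\log n$ is also optimal: every cyclic code with $d(C^{*2})\ge\delta n$ has dimension at most $n\exp(-\Omega(\sqrt{\log n/\log\log n}))$. The construction combines subfields with difference covers. The upper bound comes from an entropy argument about sums of sets that are invariant under multiplication by $q$.
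\end{abstract}

\section{Introduction}

Let $C\subseteq\Fq^n$ be a linear code. Its square $C^{*2}$ is the span of the words $c*c'$ with $c,c'\in C$, where $*$ denotes multiplication coordinate by coordinate. Several protocols for secure multiparty computation call for codes in which both $\dim C$ and the minimum distance $d(C^{*2})$ are large; see \cite{Cas19,CDN15}.

Cascudo \cite{Cas19} studied this problem for cyclic codes. If $C$ has generating set $I\subseteq\Zn$, then $C^{*2}$ has generating set $I+I$. By the BCH bound, $d(C^{*2})$ is therefore large whenever $I+I$ misses a long run of consecutive residues. From sets $I$ defined by restricted digit weights he obtained binary families with
\begin{equation}\label{eq:old}
\begin{aligned}
d(C^{*2})&\ge n/7, &\qquad \dim C&=\Theta(n^{0.551\ldots}),\\
d(C^{*2})&\ge n/31, &\qquad \dim C&=\Theta(n^{0.697\ldots}).
\end{aligned}
\end{equation}
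At a fixed relative distance this use of the BCH bound always loses a power of $n$ in the dimension, whatever the set $I$ (see Section~\ref{sec:remarks}). The question considered here is how large the dimension can be when the true minimum distance of the square is linear in $n$.

\subsection{Related work}

The description of products of cyclic codes by sumsets goes back to Duursma and K\"otter \cite{DK94}. Work following \cite{Cas19} treats squares of matrix-product codes \cite{CGR20}, of constacyclic codes \cite{Lin26} and of particular BCH codes (see \cite{XWLC26} and its references). We know of no earlier cyclic family over a fixed field with dimension $n^{1-o(1)}$ and $d(C^{*2})=\Omega(n)$. Without cyclicity, Randriambololona \cite{Ran13} showed that $\dim C$ and $d(C^{*2})$ can both be linear.

Three known ideas enter our construction. The first is the concatenated structure of cyclic codes of composite length, due to Berlekamp and Justesen \cite{BJ74} and Jensen \cite{Jen85}. The second is to control the square of a concatenated code through products twisted by the Frobenius map, as in \cite{Ran13}. The third is that the cyclic shifts of a difference cover meet pairwise, which is used for symmetric intersecting families in \cite{EKN20}.

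The upper bound belongs to the theory of almost-periodicity begun by Croot and Sisask \cite{CS10}. Let $A$ have density $\alpha$ in a finite abelian group, and put $L=\log(2/\alpha)$. Sanders' method \cite{San12} finds most of a translate of a Bohr set of rank $O(L^4)$ inside $A+A$. Fei \cite{Fei26} and Hosseini, Kelley and Lovett \cite{HKL26} reduced the rank to $O(L^3)$. Quadratic bounds for longer sums in groups of bounded exponent appear in \cite{HKL26,PRS26}. Our problem requires a nearly quadratic bound for two summands, which is proved in Section~\ref{sec:upper}.

\subsection{Overview of the results}

Put $\delta_q=(1-1/q)^2$. Let $K_q(N,\delta)$ be the largest dimension of a cyclic code $C$ over $\Fq$ that has some length $n\le N$ and satisfies $d(C^{*2})\ge\delta n$. The length need not be coprime with $q$.

\begin{Theorem}\label{thm:main}
Fix a prime power $q$ and a real number $0<\delta\le1$.
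\begin{enumerate}
\item If $\delta<\delta_q$, there are $c_1,c_2>0$ such that, for all large $N$,
\[
N\exp\left(-c_1\sqrt{\log N}\right)\le K_q(N,\delta)\le N\exp\left(-c_2\sqrt{\frac{\log N}{\log\log N}}\right).
\]
\item If $\delta=\delta_q$, then $K_q(N,\delta)=\Theta(\log N)$.
\item If $\delta>\delta_q$, then $K_q(N,\delta)=O(1)$.
\end{enumerate}
\end{Theorem}

Thus $K_q(N,\delta)=N\exp(-(\log N)^{1/2+o(1)})$ for every $\delta<\delta_q$. A factor $\sqrt{\log\log N}$ remains between the two exponents in part 1, and we have not been able to remove it. Parts 2 and 3 are elementary and show that part 1 covers the whole possible range.

Section~\ref{sec:subgroups} gives a lower and an upper bound on weights in terms of subgroups. The codes are constructed in Section~\ref{sec:construction}, and the upper bound on the dimension is proved in Section~\ref{sec:upper}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:conclusion}.

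\section{Preliminaries}

Logarithms are natural unless a base is shown. The relative weight $w(f)$ of a function on a finite set is the proportion of points where it is nonzero. The distance from a real number $x$ to the nearest integer is $\|x\|$.

\subsection{Squares of codes}

Since $c*c$ and $c$ have the same support, $d(C)\ge d(C^{*2})$. The constant $\delta_q$ arises in two ways. The first is a classical fact about quadratic forms.

\begin{Lemma}\label{lem:quadratic}
A nonzero quadratic form $\varphi$ on $\Fq^s$ has $w(\varphi)\ge\delta_q$.
\end{Lemma}

\begin{proof}
Let $b(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$. If $b$ has rank at most $1$, then $\varphi$ is a multiple of the square of a linear form, and $w(\varphi)=1-1/q$. Otherwise every nontrivial additive character $\chi$ satisfies
$|\E_x\chi(\varphi(x))|^2\le\E_y|\E_x\chi(b(x,y))|\le q^{-2}$.
Averaging over all characters gives $1-w(\varphi)\le 1/q+(q-1)/q^2=1-\delta_q$.
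\end{proof}

The second is Plotkin's averaging argument, applied to products.

\begin{Proposition}\label{prop:plotkin}
Let $C\subseteq\Fq^n$ be a nonzero linear code with $d(C^{*2})\ge\delta n$, where $\delta\ge\delta_q$. Then
\[
(1-\delta_q)^{\dim C}\ge\max\left\{1-\frac{\delta_q}{\delta},\ \frac{\delta_q(1-\delta_q)}{2n^2}\right\}.
\]
\end{Proposition}

\begin{proof}
Let $W$ be the Hamming weight of $c*c'$, for independent uniform $c,c'\in C$. It is a sum of indicators of mean $\delta_q$, one for each coordinate in the support of $C$. Any two of them are equal or independent. Hence $\E W\le\delta_qn$ and $\operatorname{Var}W\ge\delta_q(1-\delta_q)$. Looking at an information set shows that $\pi:=\Pr(W=0)\le(1-\delta_q)^{\dim C}$.

The first bound follows from $\delta n(1-\pi)\le\E W$. For the second, $W-\delta_qn$ has mean at most $0$ and is negative only when $W=0$. So $\E|W-\delta_qn|\le2n\pi$, and $\operatorname{Var}W\le2n^2\pi$.
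\end{proof}

\subsection{Cyclic codes}

Until Section~\ref{sec:conclusion}, $n$ is coprime with $q$. Let $\beta$ be a primitive $n$-th root of unity and $\fF=\Fq(\beta)$. For $m\mid n$, let $\Omega_m\subseteq\fF$ be the group of $m$-th roots of unity. Every function $f:\Omega_n\to\fF$ has a unique expression $f(x)=\sum_{e\in\Zn}c_ex^e$. The residues $e$ with $c_e\ne0$ are called its exponents. For $E\subseteq\Zn$, let $\B(E)$ be the space of functions with all exponents in $E$.

A set $I\subseteq\Zn$ is \emph{invariant} if $qI=I$. Such a set is the generating set of the cyclic code with check polynomial $\prod_{i\in I}(X-\beta^i)$, and every cyclic code arises in this way. We label coordinate $t$ by $\beta^{-t}$, so that words are functions on $\Omega_n$.

\begin{Theorem}[{\cite[Sections 2 and 3]{Cas19}}]\label{thm:cascudo}
Let $C$ have generating set $I$. Then $C$ consists of the $\Fq$-valued functions in $\B(I)$, it spans $\B(I)$ over $\fF$, and $\dim C=|I|$. The square $C^{*2}$ is cyclic with generating set $I+I$.
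\end{Theorem}

Extending scalars does not change the minimum distance. Therefore
\begin{equation}\label{eq:distance}
d(C^{*2})=n\cdot\min\{w(f):0\ne f\in\B(I+I)\}.
\end{equation}

\subsection{Entropy}

We write $\Ent$ for Shannon entropy, $\MI$ for mutual information and $\KL(P\,\|\,P')$ for relative entropy. Besides the chain rule, we use two standard inequalities for probability distributions $P,P'$ on a finite set. For any function $g$ with values in $[0,1]$,
\begin{align}
|\E_Pg-\E_{P'}g|&\le\sqrt{\KL(P\,\|\,P')/2},\label{eq:pinsker}\\
|\E_Pg-\E_{P'}g|&\le\|\sqrt P-\sqrt{P'}\|_2\le\sqrt{\KL(P\,\|\,P')}.\label{eq:hellinger}
\end{align}
The first is Pinsker's inequality. A random variable $T\in\Zn$, or its distribution, is \emph{invariant} if $qT$ has the same distribution as $T$.

\section{Weights and subgroups}\label{sec:subgroups}

The first lemma is a form of the distance bound for concatenated cyclic codes \cite{BJ74,Jen85}. It allows the BCH bound to be applied to one residue class of exponents at a time.

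\begin{Lemma}\label{lem:concat}
Let $m\mid n$ and $f:\Omega_n\to\fF$. Let $f'$ be the sum of the terms of $f$ whose exponents lie in a given class modulo $m$. Suppose that every nonzero function on $\Omega_m$ of the form $y\mapsto\sum_e c'_ey^e$, with $e$ running over the exponents of $f$, has relative weight at least $\gamma$. Then $w(f)\ge\gamma\,w(f')$.
\end{Lemma}

\begin{proof}
Fix $x\in\Omega_n$ and expand $y\mapsto f(xy)$ in the characters of $\Omega_m$. One of the coefficients is $f'(x)$. If $f'(x)\ne0$, this function is therefore nonzero, and it has relative weight at least $\gamma$. Now average over $x$.
\end{proof}

In the other direction, the Singleton bound can be applied inside a coset.

\begin{Lemma}\label{lem:singleton}
Let $C$ have generating set $I$, and let $V$ be a subgroup of $\Zn$. If $I+I$ contains a proportion at least $1-\varepsilon>0$ of some coset of $V$, then $d(C^{*2})\le(\varepsilon+1/|V|)n$.
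\end{Lemma}

\begin{proof}
Put $m=|V|$, and suppose the coset $e+V$ contains $\ell$ elements of $I+I$. The corresponding monomials span the functions $x^e\psi(x^{n/m})$, where $\psi$ runs over an $\ell$-dimensional space of functions on $\Omega_m$. Some nonzero $\psi$ in that space has at least $\ell-1$ zeros. It gives a function of relative weight at most $(m-\ell+1)/m$, and \eqref{eq:distance} applies.
\end{proof}

\section{Construction of codes based on difference covers}\label{sec:construction}

Choose integers $s$ and $r$ with $Q:=q^s\ge64$ and $r\ge36s$. Put
\[
k=sr(r+1),\qquad n=q^k-1,\qquad h=\operatorname{lcm}(Q^r-1,\,Q^{r+1}-1).
\]
Then $h\mid n$, and $\fF=\F_{q^k}$ contains the fields $\F_Q$, $\F_{Q^r}$ and $\F_{Q^{r+1}}$. With $u=\lceil\sqrt r\rceil$, let
\[
D=\{0,1,\dots,u-1\}\cup\{u\lceil e/u\rceil: e\in\Z,\ 0\le e\le(r+1)/2\}.
\]
Since $u\le r/6+1$ and $r\ge36s$, we have
\begin{equation}\label{eq:D}
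|D|\le2u,\qquad \max D\le(r+1)/2+u-1\le r-s-1.
\end{equation}

\begin{Definition}\label{def:code}
Let
\begin{align*}
R&=\{j\in\Z/k\Z:\ j\bmod r\in D\text{ and }j\bmod(r+1)\in D\},\\
I_0&=\{i\in\Zn:\ i\equiv1\ (\mathrm{mod}\ h)\text{ and }\|q^ji/n\|\le2/Q\text{ for all }j\in R\}.
\end{align*}
The code $C_{s,r}$ is the cyclic code of length $n$ with generating set $I=\bigcup_{a=0}^{k-1}q^aI_0$.
\end{Definition}

\begin{Theorem}\label{thm:construction}
The code $C=C_{s,r}$ satisfies
\begin{itemize}
\item $d(C^{*2})\ge\delta_q\,(1-6q^{-s/2})\,n$,
\item $\dim C\ge n\,q^{-9s^2r}$.
\end{itemize}
\end{Theorem}

The set $I+I$ is the union of the pieces $q^aI_0+q^bI_0$. The congruence modulo $h$ lets Lemma~\ref{lem:concat} separate these pieces almost completely. The set $R$ is chosen so that pieces which are not separated are carried into one short interval by a common power of $q$. For fixed $s$, each of the two conditions on $I_0$ costs a factor $q^{O(\sqrt k)}$ in the dimension.

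\subsection{The distance of the square}

\begin{Lemma}\label{lem:cover}
For all integers $a,b$ there is an integer $j$ such that $a+j$ and $b+j$ reduce to elements of $D$, both modulo $r$ and modulo $r+1$.
\end{Lemma}

\begin{proof}
Every integer $e$ with $0\le e\le(r+1)/2$ is the difference of the elements $u\lceil e/u\rceil$ and $u\lceil e/u\rceil-e$ of $D$. So $D-D$ covers all residues modulo $r$ and all residues modulo $r+1$. This gives a suitable $j$ for each modulus, and the Chinese remainder theorem combines them.
\end{proof}

\begin{Lemma}\label{lem:pairs}
For $\ell\ge1$, the residue of $q^a+q^b$ modulo $q^\ell-1$ determines the unordered pair of residues $\{a,b\}$ modulo $\ell$.
\end{Lemma}

\begin{proof}
Take $0\le a,b<\ell$. If $q\ge3$ or $a\ne b$, then $q^a+q^b$ lies in $[1,q^\ell-1]$, has $q$-ary digit sum $2$, and its digits display the pair. If $q=2$ and $a=b$, the representative in that interval is $2^{(a+1)\bmod\ell}$. It has digit sum $1$ and determines $a$.
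\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:construction}]
Let $0\ne f_0\in\B(I+I)$. Write each exponent $e$ of $f_0$ as
\[
e=q^{a_e}i_e+q^{b_e}i'_e,\qquad i_e,i'_e\in I_0,
\]
so that $e\equiv q^{a_e}+q^{b_e}\pmod h$. Fix one exponent $e_0$ and call its pair $\{a,b\}$. Put $\ell_1=s$, $\ell_2=sr$ and $\ell_3=s(r+1)$. For $t=1,2,3$, let $f_t$ be the sum of the terms of $f_{t-1}$ with $e\equiv e_0\pmod{q^{\ell_t}-1}$. Each $f_t$ is nonzero. Since $q^{\ell_t}-1$ divides $h$, Lemma~\ref{lem:pairs} gives
\begin{equation}\label{eq:pairs}
\{a_e,b_e\}\equiv\{a,b\}\pmod{\ell_t}\quad\text{for every exponent $e$ of $f_t$.}
\end{equation}
We apply Lemma~\ref{lem:concat} to the multiplicative groups of the three subfields. The functions that occur vanish at $0$, so deleting $0$ from their domain cannot lower their relative weight.

\emph{Step 1.} On $\F_Q$, a combination of the monomials $y^{q^{a_e}+q^{b_e}}$ is a homogeneous quadratic polynomial in the $\Fq$-coordinates of $y$, with coefficients in $\fF$. If the function is nonzero, a suitable $\Fq$-linear map $\fF\to\Fq$ turns it into a nonzero quadratic form. Lemmas~\ref{lem:quadratic} and~\ref{lem:concat} give
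\[
w(f_0)\ge\delta_q\,w(f_1).
\]

\emph{Step 2.} After exchanging $a$ and $b$ if necessary, $b\equiv a+c\pmod s$ with $0\le c\le s/2$. Let $y$ range over $\F_{Q^r}$ or over $\F_{Q^{r+1}}$, and make the bijective substitution $z=y^{q^a}$. By \eqref{eq:pairs} for $t=1$, the monomial belonging to any exponent of $f_1$, and hence to any exponent of $f_2$, becomes
\[
z^{Q^v}\bigl(z^{Q^{v'}}\bigr)^{q^c}
\]
for some $v,v'\ge0$. The map $z\mapsto z^{Q^v}$ is $\F_Q$-linear. A combination of these monomials is therefore a polynomial of degree at most $1+q^c\le2\sqrt Q$ in the $\F_Q$-coordinates of $z$. If it is nonzero, the Schwartz--Zippel lemma bounds its proportion of zeros by $2/\sqrt Q$. Two applications of Lemma~\ref{lem:concat} give
\[
w(f_1)\ge(1-2/\sqrt Q)\,w(f_2)\ge(1-2/\sqrt Q)^2\,w(f_3).
\]

\emph{Step 3.} Choose $j\ge0$ for the pair $a,b$ as in Lemma~\ref{lem:cover}. Let $e$ be an exponent of $f_3$. By \eqref{eq:pairs} for $t=2,3$, each of $a_e,b_e$ is congruent to one of $a,b$ modulo $r$, and to one of $a,b$ modulo $r+1$. Hence $a_e+j$ and $b_e+j$ lie in $R$, and $\|q^je/n\|\le4/Q$. So $f_3(x^{q^j})$ is given by a nonzero Laurent polynomial with exponents in $[-4n/Q,4n/Q]$. It has at most $8n/Q$ zeros in $\Omega_n$. As $x\mapsto x^{q^j}$ permutes $\Omega_n$, we get $w(f_3)\ge1-8/Q$.

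Together, the three steps give
\[
w(f_0)\ge\delta_q(1-2/\sqrt Q)^2(1-8/Q)\ge\delta_q(1-6/\sqrt Q),
\]
and the claim follows from \eqref{eq:distance}.
\end{proof}

\subsection{The dimension of the code}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:construction}]
Cut $\mathbb R/\Z$ into $Q$ equal arcs. To each of the $n/h$ multiples $i$ of $h$ in $\Zn$, attach the list of the arcs containing $q^ji/n$ for $j\in R$. Some set $P$ of at least $n/(hQ^{|R|})$ multiples share the same list. Fix $i_1\in P$.

Represent $j\in R$ by an integer in $[0,k-1]$. Since $r\mid k$, \eqref{eq:D} gives $j\le k-s-1$, and so $q^j/n\le1/Q$. For $i\in P$ we also have $\|q^j(i-i_1)/n\|\le1/Q$. Hence $1+i-i_1\in I_0$, and $\dim C\ge|P|$.

Finally, $h\le Q^{2r+1}$, and $|R|=s|D|^2\le4su^2\le6sr$ because $u\le\frac76\sqrt r$. Thus $hQ^{|R|}\le Q^{9sr}$.
\end{proof}

\section{An upper bound for the dimension}\label{sec:upper}

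\begin{Theorem}\label{thm:upper}
There is $c_q>0$, depending only on $q$, such that every cyclic code $C$ over $\Fq$ of length $n\ge16$ coprime with $q$ and with $d(C^{*2})\ge\delta n$, $0<\delta\le1$, satisfies
\[
\dim C\le2n\exp\left(-c_q\,\delta\sqrt{\frac{\log n}{\log\log n}}\right).
\]
\end{Theorem}

By Lemma~\ref{lem:singleton}, it is enough to show that $I+I$ nearly fills a coset of a large subgroup when $I$ is dense.

\begin{Theorem}\label{thm:sumset}
Let $A\subseteq\Zn$ be nonempty and invariant, let $0<\varepsilon\le1/2$, and put $\lambda=4\varepsilon^{-1}\log(2n/|A|)$. Then $A+A$ contains a proportion at least $1-\varepsilon$ of a coset of a subgroup $V$ with
\[
\log(n/|V|)=O_q(\lambda^2\log\lambda).
\]
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, assuming Theorem~\ref{thm:sumset}]
We may assume $C\ne0$. Take for $A$ its generating set, and $\varepsilon=\delta/2$. Lemma~\ref{lem:singleton} gives $|V|\le2/\delta\le\lambda$. Hence $\log n=O_q(\lambda^2\log\lambda)$. Either $\lambda\ge\sqrt{\log n}$ or $\log\lambda\le\log\log n$. In both cases $\lambda=\Omega_q(\sqrt{\log n/\log\log n})$. Since $\dim C=2n\exp(-\delta\lambda/8)$, the result follows.
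\end{proof}

The rest of the section proves Theorem~\ref{thm:sumset}. We keep its notation and write $g$ for the indicator function of $A+A$.

\subsection{A pair of distributions}

Building on Lee \cite{Lee17}, the authors of \cite{HKL26} replace one summand by a distribution of exponential form. Here both summands are replaced, so that each is the exponential distribution determined by the other.

\begin{Lemma}\label{lem:gibbs}
There are independent invariant random variables $X,Y\in\Zn$, with distributions $\mu,\nu$, such that $\E g(X+Y)\ge1-\varepsilon/2$ and
\begin{equation}\label{eq:gibbs}
\mu(x)\propto\exp\bigl(\lambda\,\E g(x+Y)\bigr),\qquad
\nu(y)\propto\exp\bigl(\lambda\,\E g(X+y)\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
By compactness, some pair of invariant distributions maximizes
\[
\lambda\,\E g(X+Y)+\Ent(X)+\Ent(Y).
\]
Taking both uniform on $A$ gives the value $\lambda+2\log|A|$, and entropies are at most $\log n$. So the maximizing pair has $\E g(X+Y)\ge1-2\lambda^{-1}\log(n/|A|)\ge1-\varepsilon/2$.

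Now fix $\nu$, and let $\mu^*$ be the distribution proportional to $\exp(\lambda\,\E g(x+Y))$. It is invariant, because $g$ and $\nu$ are. As a function of $\mu$, the quantity being maximized is a constant minus $\KL(\mu\,\|\,\mu^*)$. Hence $\mu=\mu^*$. The same argument applies to $\nu$.
\end{proof}

For $t\in\Zn$ define
\[
\rho(t)=\lambda\bigl(\E g(X+Y)-\E g(X+Y+t)\bigr).
\]
Taking logarithms in \eqref{eq:gibbs} shows that
\begin{equation}\label{eq:rho}
\rho(t)=\E\log\frac{\mu(X)}{\mu(X+t)}=\E\log\frac{\nu(Y)}{\nu(Y+t)}.
\end{equation}
In particular $\rho(t)=\KL(\mu\,\|\,\mu(\cdot+t))\ge0$.

\subsection{Almost-periods of large entropy}

The next proof uses the fact that conditioning on many observations makes further observations nearly independent. This is known as pinning or correlation rounding \cite{Mon08,RT12}; see \cite{JKR19} for its relation to variational problems like the one above. Identity \eqref{eq:rho} adds that later observations carry less and less information, which keeps the total loss of entropy small.

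\begin{Proposition}\label{prop:periods}
For every integer $M\ge1$ there is an invariant random variable $T\in\Zn$ with
\[
\E\rho(T)\le\frac{\lambda^2}{2M}\qquad\text{and}\qquad\log n-\Ent(T)\le\lambda^2(1+\log2M).
\]
\end{Proposition}

\begin{proof}
Let $Z$ be uniform on $\Zn$. Let $X_1,X_2,\dots$ be copies of $X$ and $Y_1,Y_2,\dots$ copies of $Y$, with all these variables and $X,Y,Z$ independent. For $m\ge0$ put
\[
\cF_m=(Z+X_i,\ Z-Y_i)_{1\le i\le m},\qquad U=Z+X,\qquad U'=Z-Y,
\]
and define
\[
a_m=\MI(Z;U\mid\cF_m),\qquad b_m=\MI(Z;U'\mid\cF_m),\qquad J_m=\MI(U;U'\mid\cF_m).
\]
Given $\cF_m$, draw $Z_m$ from the conditional distribution of $Z$, independently of everything else. Put $T_m=Z-Z_m$ and $\rho_m=\E\rho(T_m)$. The variable $T_m$ is independent of $(X,Y)$ and has the same distribution as $-T_m$. It is invariant, since multiplying all variables by $q$ preserves their joint distribution. We prove three inequalities.

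First, the conditional distribution of $U$ given $\cF_m$ is the conditional average of $\mu(\cdot-Z_m)$. Jensen's inequality and \eqref{eq:rho} give
\begin{equation}\label{eq:one}
a_m\le\E\log\frac{\mu(U-Z)}{\mu(U-Z_m)}=\rho_m,\qquad
b_m\le\E\log\frac{\nu(Z-U')}{\nu(Z_m-U')}=\E\rho(-T_m)=\rho_m.
\end{equation}

Second, given $\cF_m$, the pair $(U,Z_m-Y)$ has independent components with the same marginals as $(U,U')$. The differences of the components of these two pairs are $X+Y+T_m$ and $X+Y$ respectively. Apply \eqref{eq:pinsker} for each value of $\cF_m$ to the function $(v,v')\mapsto g(v-v')$. Averaging, and using concavity of the square root, we obtain
\begin{equation}\label{eq:two}
\rho_m\le\lambda\sqrt{J_m/2}.
\end{equation}

Third, $a_m=\Ent(U\mid\cF_m)-\Ent(X)$. The triples $(\cF_m,U,Z-Y_{m+1})$ and $(\cF_m,U,U')$ have the same distribution, so $\Ent(U\mid\cF_{m+1})\le\Ent(U\mid\cF_m,U')$. The same reasoning applies to $b_m$. Hence
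\begin{equation}\label{eq:three}
a_m-a_{m+1}\ge J_m,\qquad b_m-b_{m+1}\ge J_m.
\end{equation}

By \eqref{eq:one}--\eqref{eq:three}, the numbers $x_m=2a_m/\lambda^2$ satisfy $0\le x_{m+1}\le x_m-x_m^2$. Thus $x_0\le1$, and $1/x_{m+1}\ge1/x_m+1$ whenever $x_{m+1}>0$. The same holds for $b_m$, so
\[
a_m,\ b_m\le\frac{\lambda^2}{2(m+1)}.
\]
Using \eqref{eq:two} and \eqref{eq:three} again,
\[
\sum_{m=M}^{2M-1}\frac{2\rho_m^2}{\lambda^2}\le a_M\le\frac{\lambda^2}{2M}.
\]
So some $m$ with $M\le m<2M$ has $\rho_m\le\lambda^2/(2M)$. Take $T=T_m$.

It remains to bound the entropy. We have $\Ent(T)\ge\Ent(Z\mid Z_m,\cF_m)=\Ent(Z\mid\cF_m)$. Since $U$ and $U'$ are independent given $(Z,\cF_i)$, also $\MI(Z;U,U'\mid\cF_i)\le a_i+b_i$. The chain rule gives
\begin{equation}\label{eq:harmonic}
\log n-\Ent(T)\le\MI(Z;\cF_m)\le\sum_{i=0}^{m-1}\frac{\lambda^2}{i+1}\le\lambda^2(1+\log2M).
\end{equation}
This proves the proposition.
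\end{proof}

\subsection{From almost-periods to a subgroup}

The following is a variant of Chang's lemma \cite{Cha02}, in the spirit of the entropic proof in \cite{IMR14}. Invariance is what yields a subgroup in place of a Bohr set.

\begin{Lemma}\label{lem:chang}
There is $0<\kappa<1$, depending only on $q$, with the following property. For an invariant random variable $T\in\Zn$, let
\[
\Sigma=\{\xi\in\Zn:\E\cos(2\pi\xi T/n)\ge1-\kappa\},\qquad
V=\{v\in\Zn:\xi v=0\text{ for all }\xi\in\Sigma\}.
\]
Then $\log(n/|V|)\le2(\log n-\Ent(T))$.
\end{Lemma}

\begin{proof}
Choose a chain $\Zn=V_0\supset V_1\supset\dots\supset V_t=V$ in which $V_i=\{v\in V_{i-1}:\xi_iv=0\}$ for some $\xi_i\in\Sigma$, and $m_i=|V_{i-1}/V_i|\ge2$. Fix $i$. The map $v\mapsto\xi_iv/n$ embeds $V_{i-1}/V_i$ in $\mathbb R/\Z$. So, given $T\bmod V_{i-1}$, the point $\xi_iT/n$ is confined to $m_i$ equally spaced points of the circle, and it determines $T\bmod V_i$.

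Let $\theta_j\in[-1/2,1/2)$ represent $q^j\xi_iT/n$. On this interval $1-\cos2\pi\theta\ge8\theta^2$, so invariance gives $\E\theta_j^2\le\kappa/8$ for all $j\ge0$. The number $e_j=q\theta_j-\theta_{j+1}$ is an integer, and
\[
|e_j|\le(q+1)/2,\qquad\Pr(e_j\ne0)\le\E e_j^2\le(q+1)^2\kappa/8.
\]
For $\kappa$ small enough in terms of $q$, this forces $\Ent(e_j)\le\frac14\log2$.

Take $\ell=\lceil\log_2m_i\rceil\le2\log_2m_i$. Since $\theta_0=\sum_{j<\ell}e_jq^{-j-1}+q^{-\ell}\theta_\ell$, the integers $e_0,\dots,e_{\ell-1}$ locate $\theta_0$ in a half-open interval of length $q^{-\ell}\le1/m_i$. That interval contains at most one of the $m_i$ points. Hence
\[
\Ent(T\bmod V_i\mid T\bmod V_{i-1})\le\tfrac\ell4\log2\le\tfrac12\log m_i.
\]
Summing over $i$ gives $\Ent(T)\le\log|V|+\frac12\log(n/|V|)$, which is the claim.
\end{proof}

The last step applies Parseval's identity to a square root, as in \cite{HKL26,PRS26}.

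\begin{proof}[Proof of Theorem~\ref{thm:sumset}]
Apply Proposition~\ref{prop:periods} with $M=\lceil4\lambda^2/(\kappa\varepsilon^2)\rceil$, so that $\E\rho(T)\le\kappa\varepsilon^2/8$. Let $\Sigma$ and $V$ be as in Lemma~\ref{lem:chang}. Since $\lambda\ge2/\varepsilon\ge4$, we have $M=O_q(\lambda^4)$. Therefore $\log(n/|V|)=O_q(\lambda^2\log\lambda)$.

Put $\psi=\sqrt\mu$ and $\omega(\xi)=n^{-1}|\sum_x\psi(x)e^{-2\pi i\xi x/n}|^2$. For every $t$,
\begin{equation}\label{eq:parseval}
\|\psi-\psi(\cdot+t)\|_2^2=2\sum_\xi\omega(\xi)\bigl(1-\cos(2\pi\xi t/n)\bigr).
\end{equation}
By \eqref{eq:hellinger} and \eqref{eq:rho}, the left side is at most $\rho(t)$. Averaging over $t=T$ gives
\[
2\kappa\sum_{\xi\notin\Sigma}\omega(\xi)\le\kappa\varepsilon^2/8.
\]
For $t\in V$ the terms of \eqref{eq:parseval} with $\xi\in\Sigma$ vanish, so $\|\psi-\psi(\cdot+t)\|_2^2\le4\cdot\varepsilon^2/16=\varepsilon^2/4$. Now \eqref{eq:hellinger} and Lemma~\ref{lem:gibbs} give
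\[
\E g(X+Y+v)\ge1-\varepsilon\qquad\text{for every }v\in V.
\]
Average over $v$. For some value $z$ of $X+Y$, the mean of $g$ on $z+V$ is at least $1-\varepsilon$.
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

Lengths that are not coprime with $q$ are handled by a reduction of the kind used in \cite{CMSS91}.

\begin{Lemma}\label{lem:repeated}
Let $p$ be the characteristic of $\Fq$, and write $n=p^en'$ with $p\nmid n'$. Let $C$ be a nonzero cyclic code of length $n$ with $d(C^{*2})\ge\delta n$. Then there is a cyclic code $C'$ of length $n'$ with $d((C')^{*2})\ge\delta n'$ and $\dim C\le(p/\delta)\dim C'$.
\end{Lemma}

\begin{proof}
The check polynomial of $C$ is $\prod_iP_i^{t_i}$, where the $P_i$ are distinct irreducible factors of $X^{n'}-1$ and $1\le t_i\le p^e$. Let $C'$ have check polynomial $\prod_iP_i$. The $p^e$-fold repetition of $C'$ is a subcode of $C$, so $d((C')^{*2})\ge\delta n'$.

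Fix $i$, and let $p^a\le t_i<p^{a+1}$. Then
\[
(X^n-1)/P_i^{p^a}=\bigl((X^{n/p^a}-1)/P_i\bigr)^{p^a}
\]
is a nonzero word of $C$. It is a polynomial in $X^{p^a}$, so its weight is at most $n/p^a$. As $d(C)\ge\delta n$, we get $t_i<p/\delta$. Since $\dim C=\sum_it_i\deg P_i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta<\delta_q$, and fix $s$ with $q^s\ge64$ and $\delta_q(1-6q^{-s/2})\ge\delta$. For large $N$, take the largest $r$ for which $n=q^{sr(r+1)}-1\le N$. Then $r=O(\sqrt{\log N})$ and $N\le2q^{2s(r+1)}n$. Theorem~\ref{thm:construction} gives the lower bound in part 1.

For the upper bound, Lemma~\ref{lem:repeated} allows us to assume, at the cost of a constant factor, that the length $n\le N$ is coprime with $q$. If $n\le\sqrt N$, the dimension is at most $\sqrt N$. Otherwise $\log n\ge\frac12\log N$, and Theorem~\ref{thm:upper} applies.

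The upper bounds in parts 2 and 3 follow from Proposition~\ref{prop:plotkin}. For the lower bound in part 2, evaluate all $\Fq$-linear maps $\F_{q^k}\to\Fq$ on the cyclic group $\F_{q^k}^*$. This gives a cyclic code of length $q^k-1$ and dimension $k$. Its square has relative distance at least $\delta_q$ by Lemma~\ref{lem:quadratic}.
\end{proof}

\subsection{Remarks and comparisons}\label{sec:remarks}

For $q=2$ and $s=8$, Theorem~\ref{thm:construction} gives $d(C^{*2})\ge5n/32>n/7$ and $\dim C=n^{1-o(1)}$. This improves both parameters of both families in \eqref{eq:old}. The gain is asymptotic: the constants are large, and no improvement is claimed at the lengths tabulated in \cite{Cas19}.

Such parameters cannot be certified by one run of consecutive residues outside $I+I$. Suppose $I+I$ misses $\delta n$ consecutive residues, with $n$ large. Then so does $I$, because $I+I$ contains a translate of $I$. By invariance, the $q$-ary expansions of the numbers $i/n$, $i\in I$, all avoid one fixed block of digits, whose length depends only on $q$ and $\delta$. The first $\lceil\log_qn\rceil$ digits determine $i$, so $|I|=O(n^{1-c})$ for some $c=c(q,\delta)>0$.

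The factor $\log\log N$ in Theorem~\ref{thm:main} comes only from the harmonic sum in \eqref{eq:harmonic}. We expect that it can be removed, so that $K_q(N,\delta)=N\exp(-\Theta(\sqrt{\log N}))$ for $\delta<\delta_q$. This is left open.

\begin{thebibliography}{99}

\bibitem{BJ74} E.~R. Berlekamp and J.~Justesen. Some long cyclic linear binary codes are not so bad. \emph{IEEE Trans. Inf. Theory}, 20:351--356, 1974.

\bibitem{Cas19} I.~Cascudo. On squares of cyclic codes. \emph{IEEE Trans. Inf. Theory}, 65:1034--1047, 2019. arXiv:1703.01267.

\bibitem{CGR20} I.~Cascudo, J.~S. Gundersen, and D.~Ruano. Squares of matrix-product codes. \emph{Finite Fields Appl.}, 62, 2020. arXiv:1903.05494.

\bibitem{CMSS91} G.~Castagnoli, J.~L. Massey, P.~A. Schoeller, and N.~von Seemann. On repeated-root cyclic codes. \emph{IEEE Trans. Inf. Theory}, 37:337--342, 1991.

\bibitem{Cha02} M.-C. Chang. A polynomial bound in Freiman's theorem. \emph{Duke Math. J.}, 113:399--419, 2002.

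\bibitem{CDN15} R.~Cramer, I.~Damg{\aa}rd, and J.~B. Nielsen. \emph{Secure Multiparty Computation and Secret Sharing}. Cambridge University Press, 2015.

\bibitem{CS10} E.~Croot and O.~Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geom. Funct. Anal.}, 20:1367--1396, 2010.

\bibitem{DK94} I.~M. Duursma and R.~K\"otter. Error-locating pairs for cyclic codes. \emph{IEEE Trans. Inf. Theory}, 40:1108--1121, 1994.

\bibitem{EKN20} D.~Ellis, G.~Kalai, and B.~Narayanan. On symmetric intersecting families. \emph{European J. Combin.}, 86, 2020.

\bibitem{Fei26} Y.~Fei. Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma. arXiv:2611.38354, 2026.

\bibitem{HKL26} K.~Hosseini, Z.~Kelley, and S.~Lovett. Improvements and barriers on the Bogolyubov--Ruzsa theorem. arXiv:2612.03344, 2026.

\bibitem{IMR14} R.~Impagliazzo, C.~Moore, and A.~Russell. An entropic proof of Chang's inequality. \emph{SIAM J. Discrete Math.}, 28:173--176, 2014.

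\bibitem{JKR19} V.~Jain, F.~Koehler, and A.~Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. In \emph{Proc. STOC}, 2019.

\bibitem{Jen85} J.~M. Jensen. The concatenated structure of cyclic and abelian codes. \emph{IEEE Trans. Inf. Theory}, 31:788--793, 1985.

\bibitem{Lee17} J.~R. Lee. Covering the large spectrum and generalized Riesz products. \emph{SIAM J. Discrete Math.}, 31:562--572, 2017.

\bibitem{Lin26} P.~Lin. Schur products of constacyclic codes via the constacyclic discrete Fourier transform. arXiv:2605.11650, 2026.

\bibitem{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.}, 19:385--403, 2008.

\bibitem{PRS26} J.~Polcyn, C.~Reiher, and T.~Schoen. The last Schoen theorem. arXiv:2612.02101, 2026.

\bibitem{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA}, 2012.

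\bibitem{Ran13} H.~Randriambololona. Asymptotically good binary linear codes with asymptotically good self-intersection spans. \emph{IEEE Trans. Inf. Theory}, 59:3038--3045, 2013.

\bibitem{San12} T.~Sanders. On the Bogolyubov--Ruzsa lemma. \emph{Anal. PDE}, 5:627--655, 2012.

\bibitem{XWLC26} H.~Xu, X.~Wu, W.~Lu, and X.~Cao. The Schur products of some nonbinary narrow-sense antiprimitive BCH codes. arXiv:2611.08945, 2026.

\end{thebibliography}
\end{document}
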